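# A short proof of the uniform bound for critical sets in periodic homogenization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Shen proved a codimension-two Minkowski estimate, uniform in $\varepsilon$, for critical sets of solutions of $\operatorname{div}(A(x/\varepsilon)\nabla u)=0$. We give a short proof of the full theorem. We take a counterexample whose limit vanishes to the least possible order, and refute it with one stopping radius and one greedy cover. The argument uses no frequency function or doubling index. It also does not use the Naber–Valtorta theorem at scales below $\varepsilon$, because it treats those scales at the same time.

## 1. Introduction

Fix $d\ge2$, a lattice $\Gamma\subset\mathbb R^d$ and constants $\lambda,M,\mu>0$. Let $\mathcal A$ be the class of real matrix functions $A$ on $\mathbb R^d$, not necessarily symmetric, such that

- **(A1)** $A\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A\xi|\le\lambda^{-1}|\xi|$ for all $\xi$;
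- **(A2)** $A$ is $\Gamma$-periodic;
- **(A3)** $|A(x)-A(y)|\le M|x-y|$;
- **(A4)** $\det\Phi\ge\mu$, where $\Phi=I+\nabla\chi=(\delta_{ij}+\partial_i\chi_j)$.

Here the corrector $\chi_j$ is the periodic, mean-zero solution of $\operatorname{div}(A\nabla(y_j+\chi_j))=0$. The homogenized matrix $\widehat A$ is the mean of $A\Phi$. Put

$$\mathcal L_\varepsilon=-\operatorname{div}(A(x/\varepsilon)\nabla),\qquad E_r=\{x:\ 2(\widehat A+\widehat A^T)^{-1}x\cdot x<r^2\}.$$

A set is *$t$-separated* if its distinct points are at distance at least $t$.

**Theorem 1** (Lin–Shen). *Let $A\in\mathcal A$ and $\varepsilon>0$. Let $u\in H^1(E_2)$ be a non-constant solution of $\mathcal L_\varepsilon u=0$ with $u(0)=0$ and*

$$\frac1{|E_2|}\int_{E_2}u^2\le\frac{4^N}{|E_1|}\int_{E_1}u^2 .$$

*Let $Z=\{x\in E_{1/2}:\nabla u(x)=0\}$ and $0<t<1$. Then every $t$-separated set $X\subset Z$ satisfies*

$$t^{d-2}\,\#X\le C. \tag{1}$$

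*Consequently*

$$|\{x:\operatorname{dist}(x,Z)<t\}|\le Ct^2\qquad\text{and}\qquad\mathcal H^{d-2}(Z)\le C. \tag{2}$$

*The constants depend only on $d,\lambda,\Gamma,M,\mu,N$.*

To deduce (2) from (1), take $X$ maximal. The balls $B(x,t)$ with $x\in X$ cover $Z$, and the balls $B(x,2t)$ cover its $t$-neighbourhood.

### Previous work

For $\varepsilon=1$, Hausdorff measure bounds with smooth coefficients go back to Han, Hardt and Lin [HHL]. Naber and Valtorta [NV] proved (2) for Lipschitz coefficients. Theorem 1 is [LS1, Theorem 1.1] for $d\ge3$, and the planar case is treated in [LS2].

To my knowledge, [LS1] contains the only previous proof for $d\ge3$. Its main components are:

1. almost monotonicity of a doubling index, and a lemma on how the index drops;
2. a "turning" estimate for spherical harmonic projections, based on Weiss-type formulas;
3. quantitative comparison of almost invariant subspaces at different centres;
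4. a cover by two families of balls, iterated over the values of the index;
5. two imported theorems, namely [NV] below the scale $\varepsilon$ and the uniform doubling inequality of [LS3].

Later papers treat Hölder coefficients [HJ], Dini coefficients [JW, WZ] and singular sets in parabolic homogenization [Ch]. They keep the scheme of doubling index, quantitative uniqueness of the tangent polynomial, and covering. For harmonic functions, a near-quadratic Hausdorff bound in the doubling index is proved in [SZ], and the sharp quadratic bound in [FGJW]. Those results belong to the analytic setting and do not give Theorem 1.

### What is new

The contribution is the proof, which removes or replaces all five components. It rests on three observations.

- **One polynomial suffices.** At all centres and scales we compare the corrected gradient with the same homogeneous polynomial $P$, without renormalizing. The turning estimate becomes a telescoping sum of Taylor coefficients. Only the exact invariant subspace of $P$ is needed.
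- **The order need only drop at the centre.** Where the comparison with $P$ first fails, the blow-up limit is $P$ plus a nonzero polynomial of lower degree. It therefore vanishes to lower order at that point. In a minimal counterexample this already controls a ball of comparable radius, so no second family of balls or iterated cover is required.
- **Small scales need no separate theory.** If the comparison persists down to the scale $\varepsilon$, the blow-up has uniformly Lipschitz coefficients, and the same argument applies to it.

As in [LS1], the constant comes from compactness and is not explicit.

Several ideas are borrowed. The stopping radius, the cone condition and the distinction between invariant subspaces of dimension $d-2$ and of lower dimension come from [NV]. The summation of homogenization errors over scales and the use of (A4) come from [LS1]. Telescoping Taylor coefficients is the usual device of Campanato-type Schauder theory, and a related summation of projections appears in [JW].

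## 2. Classical inputs

Write $B_r=B(0,r)$ and $\|F\|_r=\sup_{B_r}|F|$. A *dyadic* number is an integer power of $2$.

We use the maximum principle and the Schauder and $H^2$ estimates [GT]. In particular, solutions are $C^1$ and $|\chi|+|\Phi|\le C$. With (A4) this gives

$$C^{-1}|\xi|\le|\Phi(y)\xi|\le C|\xi|. \tag{3}$$

The class $\mathcal A$ is translation invariant, and translating $A$ does not change $\widehat A$. The matrices $\widehat A$ are uniformly bounded and uniformly elliptic.

We quote three further facts. None of them concerns the size of critical sets.

**(F1) Lipschitz estimate** ([AL]; [S, Chapter 4]). If $\mathcal L_\varepsilon u=0$ in $B(z,r)$, then

$$|\nabla u(z)|\le Cr^{-1-d/2}\|u\|_{L^2(B(z,r))}.$$

**(F2) Basic convergence rate** ([S, Chapter 3]). Let $D=B_{3/2}$ and $\varepsilon<1$. Suppose $h\in H^2(D)$, $\operatorname{div}(\widehat A\nabla h)=0$ and $\mathcal L_\varepsilon v=0$ in $D$, and $v-h\in H^1_0(D)$. Then

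$$\|v-h\|_{L^2(D)}\le C\varepsilon^{1/2}\|h\|_{H^2(D)}.$$

**(F3) Strong unique continuation** ([AKS], [GL]). Let $b$ be an elliptic Lipschitz matrix, and let $\operatorname{div}(b\nabla u)=0$ in a connected open set containing $0$. If $\|\nabla u\|_r=O(r^j)$ as $r\to0$ for every $j$, then $u$ is constant.

The constants in (F1) and (F2) depend only on $d,\lambda,\Gamma,M$. A linear change of variables reduces both to the case $\Gamma=\mathbb Z^d$. In (F3), the antisymmetric part of $b$ contributes only a bounded first-order term, which the cited theorems allow.

For a constant elliptic matrix $a$, an ***$a$-field*** is the gradient of a solution of $\operatorname{div}(a\nabla h)=0$. On a convex set, $G$ is an $a$-field exactly when $\operatorname{curl}G=0$ and $\operatorname{div}(aG)=0$. All matrices $a$ below lie in a fixed compact set of elliptic matrices, so

$$\|\nabla^jG\|_{r/2}\le C_j\,r^{-j}\|G\|_r . \tag{4}$$

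This has two standard consequences. A bounded sequence of $a_n$-fields with $a_n\to a$ has a subsequence converging locally, with all derivatives, to an $a$-field. An entire field with growth $O(|y|^k)$ is a polynomial of degree at most $k$.

## 3. Three standard lemmas

**Lemma 2** (approximation). *Let $\alpha=1/(2d+8)$.*

*(a) Let $b$ satisfy (A1) and have Lipschitz constant $L$. If $\operatorname{div}(b\nabla u)=0$ in $B_{2r}$, there is a $b(0)$-field $G$ with*

$$\|\nabla u-G\|_r\le CLr\,\|\nabla u\|_{2r}.$$

*(b) If $A\in\mathcal A$ and $\mathcal L_\varepsilon u=0$ in $B_{2r}$, there is an $\widehat A$-field $G$ with*

$$\|\Phi(\cdot/\varepsilon)^{-1}\nabla u-G\|_r\le C(\varepsilon/r)^\alpha\|\nabla u\|_{2r}.$$

*Proof.* Normalize so that $r=1$, $u(0)=0$ and $\|\nabla u\|_2=1$. We may assume that $L$, respectively $\varepsilon$, is small, since otherwise $G=0$ works. Let $D=B_{3/2}$.

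(a) Let $w\in H^1_0(D)$ solve $\operatorname{div}(b(0)\nabla w)=\operatorname{div}((b(0)-b)\nabla u)$. Schauder estimates give $\|\nabla u\|_{C^{1/2}(\overline D)}\le C$, and then $|\nabla w|\le CL$. Take $G=\nabla(u-w)$.

(b) Let $f$ be the mollification of $u$ at scale $\varepsilon^{1/4}$. Then $|f-u|\le\varepsilon^{1/4}$ on $\overline D$ and $\|f\|_{H^2(D)}\le C\varepsilon^{-1/4}$. Solve $\mathcal L_\varepsilon v=0$ and $\operatorname{div}(\widehat A\nabla h)=0$ in $D$, both with boundary values $f$.

The maximum principle gives $|u-v|\le\varepsilon^{1/4}$ and $|h|\le C$. Hence $|\nabla h|+|\nabla^2h|\le C$ on $B_{5/4}$. Also $\|h\|_{H^2(D)}\le C\varepsilon^{-1/4}$, so (F2) yields

$$\|u-h\|_{L^2(D)}\le C\varepsilon^{1/4}.$$

Fix $z\in B_1$ and let $s=\varepsilon^\alpha<1/4$. The function

$$w(y)=u(y)-h(z)-\nabla h(z)\cdot\big(y-z+\varepsilon\chi(y/\varepsilon)\big)$$

solves $\mathcal L_\varepsilon w=0$. By (F1) on $B(z,s)$ and Taylor's formula for $h$,

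$$|\nabla u(z)-\Phi(z/\varepsilon)\nabla h(z)|=|\nabla w(z)|\le\frac Cs\big(s^{-d/2}\varepsilon^{1/4}+s^2+\varepsilon\big)\le Cs .$$

Take $G=\nabla h$ and use (3). ∎

The next lemma is a version of Bers' theorem [B].

**Lemma 3** (leading term). *Let $b$ be an elliptic Lipschitz matrix. Let $u$ be a non-constant solution of $\operatorname{div}(b\nabla u)=0$ in a connected open set containing $0$. Then*

$$\nabla u(y)=P(y)+O(|y|^{k+1/2})\qquad(y\to0),$$

*where $P\ne0$ is a $b(0)$-field and a homogeneous polynomial of some degree $k\ge0$.*

*Proof.* By (F3) there is a largest integer $k\ge0$ with $\|\nabla u\|_r=O(r^{k-1/2})$. For small dyadic $r$, Lemma 2(a) gives $b(0)$-fields $G_r$ with $\|\nabla u-G_r\|_r=O(r^{k+1/2})$. By (4),

$$\|\nabla^j(G_r-G_{2r})\|_{r/2}=O(r^{k+1/2-j}).$$

For $j\le k$, sum this over the radii below $r$. The degree-$k$ Taylor polynomials of the $G_r$ at $0$, which are $b(0)$-fields, then converge to a polynomial field $P$, and

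$$|\nabla^j(G_r-P)(0)|=O(r^{k+1/2-j}).$$

For $j=k+1$, sum over the radii above $r$ to get $\|\nabla^{k+1}G_r\|_{r/2}=O(r^{-1/2})$.

Taylor's formula now gives $\|\nabla u-P\|_{r/2}=O(r^{k+1/2})$. Maximality of $k$ implies $P\neq0$. Since $\deg P\le k$ and $\|P\|_r=O(r^{k-1/2})$, the polynomial $P$ is homogeneous of degree $k$. ∎

**Lemma 4** (invariant subspace). *Let $P\ne0$ be an $a$-field that is a homogeneous polynomial of degree $k\ge1$. Then $V=\{v:P(\cdot+v)=P\}$ is a linear subspace of dimension at most $d-2$. If $\dim V=d-2$, then $P$ has no zeros outside $V$.*

*Proof.* A polynomial with period $v$ is constant in the direction $v$. So $V=\{v:\partial_vP=0\}$, which is a subspace.

Write $P=\nabla h$ with $h$ homogeneous of degree $k+1\ge2$. After a linear change of variables, $h$ is harmonic. For $v\in V$, the function $\partial_vh$ is constant and vanishes at $0$. Thus $h$ is a nonzero homogeneous harmonic polynomial of degree at least $2$ on $V^\perp$, which forces $\dim V^\perp\ge2$.

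If $V^\perp\cong\mathbb C$, then $h=\operatorname{Re}(cz^{k+1})$ with $c\neq0$. Its gradient vanishes only at $z=0$. ∎

## 4. Bad sequences

**Definition.** A *bad sequence* consists of:

- matrices $A_n\in\mathcal A$ and numbers $\varepsilon_n,t_n>0$;
- solutions $u_n$ of $\operatorname{div}(A_n(x/\varepsilon_n)\nabla u_n)=0$ in a fixed convex open set $\Omega\ni0$;
- finite $t_n$-separated sets $X_n$ of critical points of $u_n$.

These must satisfy two conditions.

**(B1)** The gradients $\nabla u_n$ are uniformly bounded on $\Omega$, and $\inf_n\sup_K|\nabla u_n|>0$ for some compact $K\subset\Omega$.

**(B2)** $t_n\to0$, $\ \max_{x\in X_n}|x|\to0$, and $t_n^{d-2}\#X_n\to\infty$.

We pass to subsequences and discard finitely many terms freely.

**Proposition 5.** *There is no bad sequence.*

*Proof of Theorem 1, assuming Proposition 5.* Suppose (1) fails for some fixed $d,\lambda,\Gamma,M,\mu,N$. Then there are $A_n,\varepsilon_n,u_n,t_n,X_n$ as in the theorem with $t_n^{d-2}\#X_n\ge n^{d+1}$. Write $E^n_r$ for the corresponding ellipsoids. We may assume that $\widehat A_n$ converges, so that $E_r^n$ converges to an ellipsoid $E_r^\infty$.

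Put $\Omega=E^\infty_{3/2}$ and $K=\overline{E^\infty_{5/4}}$. For large $n$ we have $E_1^n\subset K\subset\Omega\subset E^n_{7/4}$. Normalize $u_n^2$ to have mean $1$ on $E_1^n$. The growth hypothesis and (F1) bound $\nabla u_n$ uniformly on $\Omega$. Since $u_n(0)=0$,

$$1\le\sup_{E_1^n}|u_n|\le C\sup_K|\nabla u_n|.$$

So (B1) holds.

Cover $E^n_{1/2}$ by $Cn^d$ balls of radius $1/n$, and keep only the part of $X_n$ in the most populated ball. We still have $t_n^{d-2}\#X_n\to\infty$. In particular $\#X_n\ge2$ for large $n$, so $t_n\le2/n$. Along a subsequence, these balls shrink to a point of $\overline{E^\infty_{1/2}}\subset\Omega$. Translating that point to $0$ gives a bad sequence. ∎

### Type and order

Every bad sequence has a subsequence of one of two *types*. We attach a vector field $F_n$ to each.

- **Type L** (Lipschitz): $\inf_n\varepsilon_n>0$. Put $F_n=\nabla u_n$.
- **Type H** (homogenizing): $\varepsilon_n\to0$. Put $F_n=\Phi_n(\cdot/\varepsilon_n)^{-1}\nabla u_n$.

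In both types $F_n$ is continuous and vanishes on $X_n$. By (3), $|F_n|$ is uniformly comparable to $|\nabla u_n|$.

Along a further subsequence, $F_n$ converges locally uniformly in $\Omega$ to a field $F=\nabla u$, where $\operatorname{div}(b\nabla u)=0$ for an elliptic Lipschitz matrix $b$. In type L, the coefficients are uniformly Lipschitz, so this follows from Schauder estimates and the Arzelà–Ascoli theorem. In type H, Lemma 2(b) shows that $F_n$ is locally within $o(1)$ of bounded $\widehat A_n$-fields. The convergence then follows from (4), with $b=\lim\widehat A_n$.

By (B1), $F\not\equiv0$. By (B2), $F(0)=0$. So Lemma 3 gives

$$F(y)=P(y)+O(|y|^{k+1/2}),\qquad P\ne0\text{ homogeneous of degree }k\ge1. \tag{5}$$

We call $k$ the *order* of this convergent bad sequence.

### Rescaling

To *rescale at $(x_n,r_n)$* means to replace $u_n$, $A_n$, $\varepsilon_n$, $t_n$, $X_n$ by

$$r_n^{-k-1}u_n(x_n+r_n\,\cdot),\qquad A_n(\cdot+x_n/\varepsilon_n),\qquad \varepsilon_n/r_n,\qquad t_n/r_n,\qquad (X_n-x_n)/r_n .$$

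Under either formula for $F_n$, the field becomes $r_n^{-k}F_n(x_n+r_n\,\cdot)$.

## 5. Proof of Proposition 5

Suppose a bad sequence exists. If there is one of type L, choose one of least order among those of type L. Otherwise choose one of least order among those of type H. Let $k$ and $P$ be as in (5). Constants may now depend on this sequence, but not on $n$.

### Step 1. Normalization and the stopping radius

Fix $r_0$ with $\overline{B_{r_0}}\subset\Omega$. Let

$$\sigma_n=\|F_n-F\|_{r_0}+\max_{x\in X_n}|x|+t_n,$$

and add $\varepsilon_n$ to $\sigma_n$ in type H. Then $\sigma_n\to0$. Rescale at $(0,s_n)$ with $s_n=\sigma_n^{1/(k+1)}$.

Both $\sigma_n/s_n^k$ and $\sigma_n/s_n$ tend to $0$, and the rescaling does not decrease $t_n^{d-2}\#X_n$. By (5), we obtain a bad sequence on $B_4$ of the same type and order, with

$$F_n\to P\ \text{ uniformly on }B_4,\qquad \varepsilon_n\to\infty\ \text{ in type L},\qquad\varepsilon_n\to0\ \text{ in type H}. \tag{6}$$

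Let $V$ be the subspace from Lemma 4, let $m=\dim V$, and let $\pi$ be the orthogonal projection onto $V$. The set

$$S=\{e:\ |e|=1,\ |\pi e|\le1/2\}$$

is compact and disjoint from $V$. So we can fix $\delta>0$ with $2^k\delta<\|P\|_1$ such that, for all $e\in S$,

$$\|P(\cdot+e)-P\|_1>2\cdot4^k\delta,\qquad\text{and}\qquad|P(e)|>2^k\delta\ \text{ if }m=d-2. \tag{7}$$

For $x\in X_n$, let $\rho_n(x)$ be the largest dyadic $r\le1$ such that

$$r\le t_n\qquad\text{or}\qquad\|F_n(x+\cdot)-P\|_r>\delta r^k .$$

By (6) and (B2), for each fixed $r$ both conditions fail for all $x\in X_n$ once $n$ is large. Hence $\max_{X_n}\rho_n\to0$. We may therefore assume that $X_n\subset B_{1/4}$ and $t_n/2<\rho_n\le1/2$.

If $\rho_n(x)\le s\le1$, there is a dyadic number in $(\rho_n(x),1]$ that lies between $s$ and $2s$. Therefore

$$\|F_n(x+\cdot)-P\|_s\le\delta(2s)^k\qquad\text{for }x\in X_n,\quad\rho_n(x)\le s\le1. \tag{8}$$

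### Step 2. Counting at the stopping radius

**Claim.** *There is $\theta\in(0,1)$ such that, for all large $n$ and all $x\in X_n$,*

$$t_n^{d-2}\,\#\big(X_n\cap B(x,\theta\rho_n(x))\big)\le\theta^{-1}\rho_n(x)^{d-2}. \tag{9}$$

Suppose not. Then, along a subsequence, (9) fails at points $x_n\in X_n$ with $\theta=\theta_n\to0$. Put $r_n=\rho_n(x_n)$ and rescale at $(x_n,r_n)$. Mark the rescaled objects with tildes, and keep in $\tilde X_n$ only the points of $B_{\theta_n}$. We show that this is a bad sequence of the same type and of smaller order.

*It is bad.* By construction, $\tilde t_n^{\,d-2}\#\tilde X_n>\theta_n^{-1}\to\infty$. Since $\tilde t_n<2$, the set $\tilde X_n$ eventually has at least two points. Hence $\tilde t_n\le2\theta_n\to0$, and (B2) holds.

In particular $r_n>t_n$, so the second stopping condition holds at $r_n$. Together with (8), this shows that $\tilde F_n=r_n^{-k}F_n(x_n+r_n\cdot)$ satisfies

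$$\delta<\|\tilde F_n-P\|_1\le2^k\delta<\|P\|_1. \tag{10}$$

By (8) and (6), we also have

$$\|\tilde F_n\|_{2R}\le CR^k\qquad\text{for }1\le R\le1/r_n. \tag{11}$$

These two bounds give (B1) with $\Omega=B_2$ and $K=\overline{B_1}$.

*It has the same type.* In type L, $\tilde\varepsilon_n\ge\varepsilon_n\to\infty$. We chose type H only if no bad sequence of type L exists. In that case $\tilde\varepsilon_n\to0$, since otherwise a subsequence would be bad of type L.

*It has smaller order.* For dyadic $R\in[1,1/r_n]$, Lemma 2 and (11) give $a_n$-fields $G_{n,R}$ with

$$\|\tilde F_n-G_{n,R}\|_R\le C\omega_n(R)R^k. \tag{12}$$

Here:

- in type L, $a_n=\tilde A_n(0)$ and $\omega_n(R)=R/\tilde\varepsilon_n$, so that $\sum_R\omega_n(R)\le2/\varepsilon_n$;
- in type H, $a_n=\widehat A_n$ and $\omega_n(R)=(\tilde\varepsilon_n/R)^\alpha$, so that $\sum_R\omega_n(R)\le C\tilde\varepsilon_n^{\,\alpha}$.

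In both types, $a_n$ does not depend on $R$, and $\sum_R\omega_n(R)\to0$.

By (11), (12) and (4), a subsequence of $\tilde F_n$ converges locally uniformly on $\mathbb R^d$ to an entire field $\tilde F$ with growth $O(|y|^k)$. So $\tilde F$ is a polynomial of degree at most $k$.

To identify its top-degree part, apply (4) to the $a_n$-field $G_{n,R}-G_{n,2R}$ on $B_R$. This gives

$$|\nabla^kG_{n,R}(0)-\nabla^kG_{n,2R}(0)|\le C\omega_n(R).$$

Summing over dyadic $R\in[1,1/(2r_n)]$, we get

$$\nabla^kG_{n,1}(0)-\nabla^kG_{n,1/r_n}(0)\to0. \tag{13}$$

By (12), $G_{n,1}\to\tilde F$ uniformly on $B_1$. Also by (12), the field $r_n^kG_{n,1/r_n}(\cdot/r_n)$ is within $o(1)$ of $F_n(x_n+\cdot)$ on $B_1$, so it tends to $P$. Derivatives of these fields at $0$ converge as well. Thus (13) says that $\nabla^k\tilde F(0)=\nabla^kP(0)$.

It follows that $\tilde F=P+Q$ with $\deg Q<k$. By (10), $\|Q\|_1\ge\delta$, so $Q\ne0$. Hence $\tilde F$ vanishes at $0$ to order less than $k$. This contradicts the minimality of $k$ and proves the claim.

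### Step 3. A cone condition

Fix a large $n$ and write $\rho=\rho_n$. Let $x\neq x'$ be points of $X_n$ with $|\pi(x-x')|\le\frac12|x-x'|$. We show that

$$|x-x'|<\max\{\rho(x),\rho(x')\}, \tag{14}$$

$$|x-x'|<\min\{\rho(x),\rho(x')\}\qquad\text{if }m=d-2. \tag{15}$$

Write $x'=x+se$ with $e\in S$ and $0<s\le1/2$.

Suppose $s\ge\max\{\rho(x),\rho(x')\}$, and let $|y|<1$. By (8) at $x'$, the vector $s^{-k}F_n(x'+sy)$ is within $2^k\delta$ of $P(y)$. By (8) at $x$ with radius $2s$, it is within $4^k\delta$ of $P(y+e)$. This contradicts (7) and proves (14).

Now suppose $m=d-2$ and $s\ge\rho(x)$. Since $F_n(x+se)=0$, (8) and continuity give $|P(e)|\le2^k\delta$. This again contradicts (7). Exchanging the roles of $x$ and $x'$ completes the proof of (15).

### Step 4. The cover

Choose points $z_1,z_2,\dots$ of the finite set $X_n$ greedily. At stage $i$, let $z_i$ maximize $\rho$ among the points not yet covered, put $\ell_i=\rho(z_i)$, and cover $B(z_i,\theta\ell_i)$. Stop when $X_n$ is covered. By construction and by (9),

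$$|z_i-z_j|\ge\theta\max\{\ell_i,\ell_j\}\quad(i\ne j),\qquad\qquad t_n^{d-2}\#X_n\le\theta^{-1}\sum_i\ell_i^{d-2}. \tag{16}$$

Consider the $m$-dimensional discs

$$D_i=V\cap B(\pi z_i,\theta\ell_i/4)\subset V\cap B_1 .$$

If $m=d-2$, let $J$ be the set of all indices. If $m\le d-3$, let $J=\{i:\ell_i=\ell\}$ for any one dyadic $\ell$. We show that the discs $D_i$, $i\in J$, have bounded overlap.

Suppose the discs indexed by $I\subset J$ share a point. For distinct $i,j\in I$, (16) gives

$$|\pi(z_i-z_j)|\le\tfrac\theta4(\ell_i+\ell_j)\le\tfrac12|z_i-z_j| .$$

Hence $|z_i-z_j|<\min\{\ell_i,\ell_j\}$. This follows from (15) if $m=d-2$, and from (14) with $\ell_i=\ell_j$ otherwise.

Let $i_0\in I$ minimize $\ell_i$. The points $z_i$, $i\in I$, all lie in $B(z_{i_0},\ell_{i_0})$, and they are $\theta\ell_{i_0}$-separated. Therefore $\#I\le C\theta^{-d}$.

Comparing $m$-dimensional volumes in $V\cap B_1$ (counting measure if $m=0$), we obtain

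$$\sum_{i\in J}\ell_i^m\le C\theta^{-d-m}.$$

If $m=d-2$, this bounds $\sum_i\ell_i^{d-2}$ directly. If $m\le d-3$, then

$$\sum_i\ell_i^{d-2}\le C\theta^{-d-m}\sum_{\ell\le1\text{ dyadic}}\ell^{\,d-2-m}\le 2C\theta^{-d-m}.$$

In either case, (16) bounds $t_n^{d-2}\#X_n$ independently of $n$. This contradicts (B2). Proposition 5, and with it Theorem 1, is proved. ∎

**Remark.** The argument for type L uses only (A1) and (A3), and never leaves type L. Taking $\varepsilon=1$ and $B_r$ in place of $E_r$, it therefore also proves (2) for arbitrary elliptic Lipschitz coefficients. This is the Naber–Valtorta estimate for $\operatorname{div}(A\nabla u)=0$, without their explicit dependence on $N$.
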